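\documentclass{amsart}

\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[subsection]
\newtheorem{thm*}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{alem}{Lemma}[section]

\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{defi*}[thm*]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\newtheorem{con}[thm]{Construction}

\newcommand{\Ring}{\mathrm{Ring}}
\newcommand{\CAlg}{\mathrm{CAlg}}
\newcommand{\Map}{\mathrm{Map}}
\newcommand{\Fun}{\mathrm{Fun}}
\newcommand{\Lift}{\mathrm{Lift}}
\newcommand{\Frob}{\mathrm{Frob}}
\newcommand{\can}{\mathrm{can}}
\newcommand{\an}{\mathrm{an}}
\newcommand{\cn}{\mathrm{cn}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\ku}{\mathrm{ku}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator*{\colim}{colim}
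\newcommand{\comp}[1]{#1_p^{\wedge}}
\newcommand{\E}{\mathbb E}
\newcommand{\Sph}{\mathbb S}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\CP}{\mathbb{CP}^\infty}
\newcommand{\cO}{\mathcal O}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cF}{\mathcal F}

\title{Obstructing spectral lifts of schemes with \(K\)-theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A scheme that lifts to the sphere spectrum carries a \(\hat\delta\)-structure, functorially in the lift. We give a proof of this theorem of Szafarczyk, including the affine case due to Carmeli, Nikolaus and Yuan, that uses neither the Segal conjecture nor the Tate construction. Its only homotopical computation is the Gysin sequence for the \(K\)-theory of \(BC_p\). No assumption on torsion is made, and a lift to connective \(K\)-theory is enough.
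\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

In an \(\E_\infty\)-ring the \(p\)-th power of an element remembers the symmetry of its factors. This leaves traces in ordinary algebra, the oldest example being the Adams operation \(\psi^p\), which lifts the Frobenius. For an \(\E_\infty\)-ring whose integral homology is concentrated in degree zero, the trace is the following structure from \cite{CNY}. All quotients and completions of animated rings and spectra are derived.

\begin{defi*}
A \emph{\(\delta_p\)-structure} on an animated ring \(S\) is a lift of \(\Frob:S\to S/p\) along \(\can:S\to S/p\) in the category of animated rings. A \emph{\(\hat\delta\)-structure} on an animated ring \(R\) is a choice of a \(\delta_p\)-structure on \(\comp R\) for each prime \(p\).
\end{defi*}

Szafarczyk glued \(\hat\delta\)-rings to \(\hat\delta\)-schemes (Definition \ref{def_scheme}) and obtained an obstruction to lifting a scheme to the sphere spectrum \(\Sph\).

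\begin{thm*}[{\cite[Theorem 3.2.3]{Sza}}] \label{thm_main}
Consider the category of connective spectral schemes \(Y\) for which \(Y\times_{\Spec\Sph}\Spec\Z\) is discrete. On this category, the functor
\[Y\mapsto Y\times_{\Spec\Sph}\Spec\Z\]
lifts to a functor with values in \(\hat\delta\)-schemes.
\end{thm*}

The affine case is \cite[Proposition 2.41]{CNY}. Its proof, as presented in \cite{Sza}, starts from the Tate-valued Frobenius \(A\to A^{tC_p}\) of \cite{NS}. The target is identified with \(\comp A\) by the Segal conjecture for \(C_p\), extended to spectra of bounded Tor-amplitude. One then compares the Tate-valued Frobenius of a discrete ring with its animated Frobenius, and \(\Z\)-linear \(\E_\infty\)-maps with animated ones. Nikolaus has recently found a short proof of the Segal conjecture for \(C_p\) (\cite{Nik}). It rests on computations of B\"okstedt and Hesselholt--Madsen in topological Hochschild homology, and it leaves the other steps in place.

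In this paper, we prove Theorem \ref{thm_main} without the Segal conjecture, the Tate construction, or the cotangent complex. Write \(K\) for periodic complex \(K\)-theory and \(\ku\) for its connective cover. The proof goes through the following statement.

\begin{thm*}[Theorem \ref{thm_key}] \label{thm_intro_key}
If \(B\) is a \(p\)-complete \(\E_\infty\)-algebra over \(K\), then \(\tau_{[0,1]}B\) is naturally an animated \(\delta_p\)-ring.
\end{thm*}

The reason is simple. If \(B\) is free, then \(\tau_{[0,1]}B\) is a discrete ring without \(p\)-torsion. A \(\delta_p\)-structure on it is just an endomorphism satisfying a congruence, so there are no homotopies to construct. The general case follows by taking a colimit. Now if \(A\) lifts a discrete ring \(R\), then
\[\tau_{[0,1]}\big(\comp{(K\otimes A)}\big)\simeq\comp R,\]
and this is the affine case of Theorem \ref{thm_main}. The gluing takes place in an ordinary category. Since the argument only sees \(\ku\otimes A\), it proves more.

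\begin{thm*}[Theorem \ref{thm_schemes}]
Theorem \ref{thm_main} remains true with \(\ku\) in place of \(\Sph\).
\end{thm*}

Several of the ingredients are classical. The Frobenius lift on \(\pi_0B\) goes back to Atiyah \cite{Ati}, McClure \cite[Chapter IX]{BMMS} and Hopkins \cite{Hop}. McClure also computed the homotopy groups of the free algebras. We need only a weak form of his result, for which a standard argument with Sylow subgroups suffices (compare \cite[Section 3]{Rezk}). We prove both facts below. Studying power operations through the category of free algebras is the point of view of \cite{Rezk} and \cite{Bal}. The closest earlier work on lifts is that of Lotenberg \cite{Lot}, who shows that the \(K\)-theoretic operation agrees with the Tate-valued Frobenius when \(R\) has no \(p\)-torsion.

Operations on \(\pi_0\) alone do not give Theorem \ref{thm_main}, because \(\comp R\) need not be discrete. For example, the square-zero extension \(R=\Z\oplus\Q/\Z\) has \(\pi_1\comp R\cong\Z_p\). Our contribution is Theorem \ref{thm_intro_key}, for which we know no earlier reference, and the observation that it handles all \(R\) at once. The formal lemmas of Chapter \ref{chap_hat} and Appendix \ref{app} have counterparts in \cite{Sza} and \cite{CNY}. We prove the forms we need, so that only definitions are taken from those two papers.

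\section{\(\hat\delta\)-structures} \label{chap_hat}

This chapter contains the formal preliminaries. Section \ref{sec_sections} is all that the affine case requires. Section \ref{sec_hatschemes} is used only for gluing.

Categories are \(\infty\)-categories unless called ordinary. We write \(\Ring^\an\) for animated rings, and \(\Ring^\an_{\delta_p}\) and \(\Ring^\an_{\hat\delta}\) for animated \(\delta_p\)-rings and \(\hat\delta\)-rings. The forgetful functors from \(\Ring^\an\) to connective \(\E_\infty\)-rings, and from there to spaces, are conservative and preserve limits, sifted colimits and truncations (see \cite[Section 25.1]{SAG}). Completion at \(p\) is computed on underlying spectra. It preserves \(n\)-connectivity and sends \(n\)-truncated spectra to \((n+1)\)-truncated ones.

\subsection{Frobenius lifts as sections} \label{sec_sections}

For an animated ring \(R\) put
\[W(R)=R\times_{R/p}R,\qquad \widehat W(R)=R\times_{\prod_pR/p}{\textstyle\prod_p}\comp R,\]
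where the left factor maps by \(\Frob\) and the right factor by \(\can\). A \(\delta_p\)-structure on \(R\) is a section of the first projection \(W(R)\to R\). By the universal property of completion, a \(\hat\delta\)-structure is a section \(s_R\) of \(\widehat W(R)\to R\).

For a map of animated rings \(g:S\to R\), let \(\Lift(g)\) be the space of its lifts to \(\widehat W(R)\). Equivalently, this is the space of lifts of \(\Frob\circ g\) along \(\prod\comp R\to\prod R/p\). A morphism of \(\hat\delta\)-rings is a ring map compatible with the sections. That is,
\begin{equation} \label{eq_maps}
\mathrm{fib}_g\big(\Map_{\hat\delta}(S,R)\to\Map(S,R)\big)\simeq\{\widehat W(g)s_S\}\times_{\Lift(g)}\{s_Rg\}.
\end{equation}
The same formula with \(W\) describes morphisms of \(\delta_p\)-rings.

\begin{lem} \label{lem_colim}
The categories \(\Ring^\an_{\delta_p}\) and \(\Ring^\an_{\hat\delta}\) have all colimits, and these are computed in \(\Ring^\an\). The functor \(\tau_{\leq1}\) lifts to an endofunctor of \(\Ring^\an_{\delta_p}\).
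\end{lem}

\begin{proof}
A diagram of \(\delta_p\)-rings gives a section
\[\colim S_i\to\colim W(S_i)\to W(\colim S_i).\]
The universal property follows from \eqref{eq_maps}, since \(\Map\) and \(\Lift\) turn colimits in the source into limits. The same applies to \(\widehat W\).

The fiber of \(W(S)\to S\) is the spectrum \(S\), so \(W\) preserves \(1\)-truncated rings. Hence, for a \(\delta_p\)-ring \(S\), the composite \(S\to W(S)\to W(\tau_{\leq1}S)\) factors uniquely through a section of \(W(\tau_{\leq1}S)\to\tau_{\leq1}S\), naturally in \(S\).
\end{proof}

\subsection{\(\hat\delta\)-schemes} \label{sec_hatschemes}

Formula \eqref{eq_maps} also gives the facts needed to form sheaves of \(\hat\delta\)-rings. They were first established in \cite[Chapter 2]{Sza}.

\begin{lem} \label{lem_formal}
The category \(\Ring^\an_{\hat\delta}\) has all limits. Moreover, the following hold.
\begin{enumerate}
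\item A \(\hat\delta\)-ring with discrete underlying ring is a \(0\)-truncated object.
\item A cone of \(\hat\delta\)-rings that is a limit cone of spectra is a limit cone in \(\Ring^\an_{\hat\delta}\).
\item Let \(R\) be a \(\hat\delta\)-ring and \(f\in\pi_0R\). The localization \(\iota:R\to R[f^{-1}]\) refines uniquely to a morphism of \(\hat\delta\)-rings out of \(R\). It is initial among those that invert \(f\).
\end{enumerate}
\end{lem}

\begin{proof}
The category \(\Ring^\an_{\hat\delta}\) is the pullback of \(\Fun(\Delta^2,\Ring^\an)\to\Fun(\Lambda^2_2,\Ring^\an)\) along the accessible functor \(R\mapsto(R\to\prod R/p\leftarrow\prod\comp R)\). A pullback of accessible categories along accessible functors is accessible (\cite[Proposition 5.4.6.6]{HTT}). By Lemma \ref{lem_colim} the category is then presentable, so it has limits.

(1) If \(R\) is discrete, then \(\comp R\) and \(R/p\) are \(1\)-truncated, and so is each \(\Lift(g)\). Thus the fibers \eqref{eq_maps} are discrete, as is the base \(\Map(S,R)\).

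(2) The functors \((-)/p\) and \(\comp{(-)}\) preserve limits of spectra. So the cone and its images under these functors are limit cones of animated rings. Hence the base and the fibers in \eqref{eq_maps} take the cone to a limit.

(3) An element of a \(p\)-complete ring is invertible as soon as it is invertible modulo \(p\). Therefore \(\Lift(g)\to\Lift(g\iota)\) is an equivalence for every \(g:R[f^{-1}]\to T\). For \(g=\id\), this says that \(\widehat W(\iota)s_R\) extends uniquely to a section over \(R[f^{-1}]\). For general \(g\), it gives the universal property by \eqref{eq_maps}.
\end{proof}

\begin{defi}[{\cite[Section 2.2]{Sza}}] \label{def_scheme}
The \emph{affine \(\hat\delta\)-scheme} of a \(\hat\delta\)-ring \(R\) is the space \(\Spec R\) with the \(\Ring^\an_{\hat\delta}\)-valued sheaf extending \(D(f)\mapsto R[f^{-1}]\). A \emph{\(\hat\delta\)-scheme} is a space with a \(\Ring^\an_{\hat\delta}\)-valued sheaf that is locally of this form. Its underlying derived scheme is obtained by forgetting the \(\hat\delta\)-structures and sheafifying. A morphism of \(\hat\delta\)-schemes is a morphism of \(\hat\delta\)-ringed spaces that induces a morphism of derived schemes.
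\end{defi}

\section{Algebras over \(K\)-theory} \label{chap_K}

Here we prove Theorem \ref{thm_intro_key}. We compute the \(K\)-theory of \(BC_p\) and use the answer twice: in Section \ref{sec_frob} to construct a Frobenius lift, and in Section \ref{sec_free} to show that free algebras are even and torsion free. Section \ref{sec_animated} combines the two.

Fix a prime \(p\), and let \(\cC\) be the category of \(p\)-complete \(\E_\infty\)-algebras over \(K\). For a space \(X\) we write \(K[X]=K\otimes\Sigma^\infty_+X\). A \emph{\(p\)-equivalence} is a map of spectra that becomes an equivalence modulo \(p\), or equivalently after \(p\)-completion. Colimits and tensor products preserve \(p\)-equivalences.

\subsection{The Frobenius lift} \label{sec_frob}

Let \(L\) denote the tautological line bundle on \(\CP\), and also its restriction to \(BC_p\).

\begin{lem} \label{lem_gysin}
The classes \(1,L,\dots,L^{p-1}\) define a \(p\)-equivalence \(K[BC_p]\to K^{\oplus p}\). In particular, for \(B\in\cC\) we have
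\[B^0(BC_p)=(\pi_0B)[L]/(L^p-1).\]
\end{lem}

\begin{proof}
The space \(BC_p\) is the circle bundle of \(L^{\otimes p}\) over \(\CP\). The Thom isomorphism and Bott periodicity give the Gysin fiber sequence
\[K[BC_p]\longrightarrow K[\CP]\xrightarrow{\ \cap\,(L^p-1)\ }K[\CP].\]
Put \(t=L-1\). The groups \(K_*(\CP)\) are even, and \(K_0(\CP)\) is free on classes \(b_0,b_1,\dots\) dual to the powers of \(t\). Modulo \(p\) we have \(L^p-1=t^p\), which acts by \(b_i\mapsto b_{i-p}\). This map is surjective, and its kernel has the basis \(b_0,\dots,b_{p-1}\). Hence \(1,t,\dots,t^{p-1}\) define a \(p\)-equivalence \(K[BC_p]\to K^{\oplus p}\), and so do \(1,L,\dots,L^{p-1}\).

Taking \(K\)-linear maps into the \(p\)-complete module \(B\) shows that these classes form a basis of \(B^0(BC_p)\) over \(\pi_0B\). The relation holds because \(L^{\otimes p}\) is trivial on \(BC_p\).
\end{proof}

\begin{con} \label{con_power}
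Let \(B\) be an \(\E_\infty\)-ring and \(x\in\pi_0B\). The \emph{cyclic power} \(P(x)\in B^0(BC_p)\) is the composite
\[\Sigma^\infty_+BC_p=(\Sph^{\otimes p})_{hC_p}\xrightarrow{\ x^{\otimes p}\ }(B^{\otimes p})_{hC_p}\longrightarrow B.\]
It is natural in \(B\) and has the following standard properties (\cite[Section VIII.1]{BMMS}).
\begin{enumerate}
\item \(P(x)\) extends to \(B\Sigma_p\), and it restricts to \(x^p\) on the base point.
\item \(P(1)=1\) and \(P(xy)=P(x)P(y)\).
\item \(P(x+y)-P(x)-P(y)\) is a transfer from the trivial subgroup.
\end{enumerate}
The last one holds because \(C_p\) permutes the mixed terms of \((x+y)^{\otimes p}\) freely.
\end{con}

\begin{prop} \label{prop_psi}
For \(B\in\cC\), the ring \(S=\pi_0B\) has a natural endomorphism \(\psi\) with \(\psi(x)\equiv x^p\) modulo \(pS\).
\end{prop}

\begin{proof}
Put \(N=1+L+\dots+L^{p-1}\in S[L]/(L^p-1)\). Every automorphism of \(C_p\) is conjugation by an element of \(\Sigma_p\). So by (1), the class \(P(x)\) is invariant under \(L\mapsto L^a\) for all \(a\in(\Z/p)^\times\). Its coefficients at \(L,\dots,L^{p-1}\) are therefore equal, and we can write
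\[P(x)=\psi(x)-\delta(x)N\]
for unique elements \(\psi(x),\delta(x)\in S\). Restriction to the base point sets \(L=1\) and gives \(x^p=\psi(x)-p\delta(x)\).

By the projection formula, transfers are annihilated by \(L-1\), so they are multiples of \(N\). By (2) and (3), the map \(P\) is then a ring homomorphism modulo \(N\). Since \(S\) embeds in \(S[L]/(N)\), the map \(\psi\) is a ring homomorphism.
\end{proof}

\subsection{Free algebras} \label{sec_free}

For \(n\geq0\), let \(F_n\in\cC\) be the free algebra on \(n\) generators of degree zero, so that \(\Map_\cC(F_n,B)\simeq(\Omega^\infty B)^n\). Its underlying module is
\[F_n\simeq\Big(\bigoplus_{k_1,\dots,k_n\geq0}K\big[B(\Sigma_{k_1}\times\dots\times\Sigma_{k_n})\big]\Big)^\wedge_p.\]

\begin{prop} \label{prop_free}
The group \(\pi_1F_n\) vanishes and \(\pi_0F_n\) has no \(p\)-torsion.
\end{prop}

\begin{proof}
Call a finite group \(H\) \emph{good} if \(\comp{K[BH]}\simeq\comp{K[I]}\) as \(K\)-modules for some set \(I\). The trivial group is good, and so is a product of two good groups. If \(H\) is good, then so is \(H\wr C_p\). Indeed, the module
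\[K[B(H\wr C_p)]\simeq\big(K[BH]^{\otimes_Kp}\big)_{hC_p}\]
has the same completion as \((K[I]^{\otimes_Kp})_{hC_p}\simeq K[(I^p)_{hC_p}]\). The space \((I^p)_{hC_p}\) is a disjoint union of points and copies of \(BC_p\), so Lemma \ref{lem_gysin} applies.

Let \(G\) be a finite product of symmetric groups and \(H\subset G\) a Sylow \(p\)-subgroup. Then \(H\) is built from the trivial group by products and wreath products with \(C_p\), so it is good. The composite \(\Sigma^\infty_+BG\to\Sigma^\infty_+BH\to\Sigma^\infty_+BG\) of the transfer and the projection acts on homology by the index \([G:H]\), so it is a \(p\)-equivalence. Summing over all \(G\) in the formula for \(F_n\), we find that \(F_n\) is a retract of \(\comp{K[J]}\) for some set \(J\). This spectrum has \(\pi_1=0\), and its \(\pi_0\) is the torsion free group \(\comp{(\Z^{\oplus J})}\).
\end{proof}

\subsection{The animated structure} \label{sec_animated}

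We regard \(\tau_{[0,1]}=\tau_{\leq1}\tau_{\geq0}\) as a functor from \(\cC\) to the category \(\CAlg^\cn\) of connective \(\E_\infty\)-rings.

\begin{thm} \label{thm_key}
The functor \(\tau_{[0,1]}:\cC\to\CAlg^\cn\) lifts to a functor \(D_p:\cC\to\Ring^\an_{\delta_p}\). The Frobenius lift of \(D_p(B)\) induces \(\psi\) on \(\pi_0B\).
\end{thm}

\begin{proof}
Let \(\cF\subset\cC\) be the full subcategory on the algebras \(F_n\). For \(F\in\cF\), Proposition \ref{prop_free} says that \(\tau_{[0,1]}F=\pi_0F\) and that the derived quotient \((\pi_0F)/p\) is discrete. So the endomorphism \(\psi\) of Proposition \ref{prop_psi} is by itself a \(\delta_p\)-structure, and we get a functor \(\pi_0:\cF\to\Ring^\an_{\delta_p}\). Using Lemma \ref{lem_colim}, we form its left Kan extension to \(\cC\) and truncate:
\[T(B)=\colim_{F\in\cF_{/B}}\pi_0F,\qquad D_p(B)=\tau_{\leq1}T(B).\]

The category \(\cF_{/B}\) has finite coproducts, so it is sifted. The colimit can therefore be computed in connective \(\E_\infty\)-rings, or in spaces. In particular, the maps \(\pi_0F=\tau_{[0,1]}F\to\tau_{[0,1]}B\) assemble to a natural \(\E_\infty\)-map \(\epsilon:T(B)\to\tau_{[0,1]}B\).

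The functor \(\Omega^\infty=\Map_\cC(F_1,-)\) is corepresented by an object of \(\cF\), so it is left Kan extended from \(\cF\). Hence the truncation map of \(\Omega^\infty B\) factors as
\[\Omega^\infty B\simeq\colim_{\cF_{/B}}\Omega^\infty F\longrightarrow\colim_{\cF_{/B}}\tau_{\leq1}\Omega^\infty F\simeq\Omega^\infty T(B)\xrightarrow{\ \epsilon\ }\tau_{\leq1}\Omega^\infty B.\]
The first arrow becomes an equivalence after applying \(\tau_{\leq1}\), since truncation is a localization. The same is true of the composite, and thus of \(\epsilon\). So \(\epsilon\) induces a natural equivalence \(D_p(B)\simeq\tau_{[0,1]}B\) of \(\E_\infty\)-rings.

For the last claim, note that every element of \(\pi_0B\) is in the image of some map \(F_1\to B\), and that the induced map \(\pi_0F_1\to D_p(B)\) is a \(\delta_p\)-map.
\end{proof}

\section{Lifts to \(\ku\) and to the sphere} \label{chap_lifts}

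We now deduce the obstruction, first for rings and then for schemes.

\begin{defi*}
A \emph{Moore \(\ku\)-algebra} is a connective \(\E_\infty\)-algebra \(A\) over \(\ku\) such that \(A\otimes_\ku\Z\) is discrete. A \emph{Moore \(\ku\)-scheme} is a connective spectral scheme \(Y\) over \(\ku\) such that \(Y\times_{\Spec\ku}\Spec\Z\) is discrete.
\end{defi*}

\subsection{Rings} \label{sec_rings}

An \(\E_\infty\)-algebra over \(K\) is \emph{even} if its odd homotopy groups vanish.

\begin{prop} \label{prop_even}
The functor \(\pi_0\) on even \(\E_\infty\)-algebras over \(K\) lifts to a functor with values in \(\hat\delta\)-rings.
\end{prop}

\begin{proof}
Let \(C\) be even and put \(R=\pi_0C=\tau_{[0,1]}C\). Complete the fiber sequences
\[\tau_{\geq0}C\to C\to\tau_{\leq-2}C,\qquad \tau_{\geq2}C\to\tau_{\geq0}C\to R\]
at \(p\). As \(\comp{(\tau_{\leq-2}C)}\) is \((-1)\)-truncated, the first one gives \(\tau_{\geq0}(\comp C)\simeq\comp{(\tau_{\geq0}C)}\). As \(\comp{(\tau_{\geq2}C)}\) is \(2\)-connective and \(\comp R\) is \(1\)-truncated, the second one identifies the \(1\)-truncation of this spectrum with \(\comp R\). So the natural \(\E_\infty\)-map \(R=\tau_{[0,1]}C\to\tau_{[0,1]}(\comp C)\) is a \(p\)-completion. By Theorem \ref{thm_key}, we get a natural equivalence of \(\E_\infty\)-rings
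\[\comp R\simeq D_p(\comp C).\]
Both sides are \(1\)-truncated animated rings, and these form a full subcategory of \(\E_\infty\)-rings by Lemma \ref{lem_ff}. Thus this is a natural equivalence of animated rings, and it gives \(\comp R\) a natural \(\delta_p\)-structure for every \(p\).
\end{proof}

\begin{cor} \label{cor_affine}
The functor \(A\mapsto A\otimes_\ku\Z\) on Moore \(\ku\)-algebras lifts to a functor \(\Phi\) with values in \(\hat\delta\)-rings.
\end{cor}

\begin{proof}
The discrete ring \(R=A\otimes_\ku\Z\) is the cofiber of the Bott map \(\beta:A[2]\to A\). Hence \(\pi_0A\cong R\), and \(\beta:\pi_{n-2}A\to\pi_nA\) is bijective for \(n\geq1\). So the \(K\)-algebra \(A\otimes_\ku K=A[\beta^{-1}]\) is even, and its \(\pi_0\) is naturally isomorphic to \(R\). Apply Proposition \ref{prop_even}.
\end{proof}

\subsection{Schemes} \label{sec_schemes}

Let \(\cD\subset\Ring^\an_{\hat\delta}\) be the full subcategory of \(0\)-truncated objects. It is an ordinary category, it is closed under limits, and by Lemma \ref{lem_formal} (1) it contains all values of \(\Phi\). A sheaf with values in \(\cD\), in the classical sense, is therefore a sheaf with values in \(\Ring^\an_{\hat\delta}\). Such sheaves and their morphisms can be specified on a basis of the topology (\cite[Chapter 0, Section 3.2]{EGA}).

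\begin{thm} \label{thm_schemes}
The functor \(Y\mapsto Y\times_{\Spec\ku}\Spec\Z\) on Moore \(\ku\)-schemes lifts to a functor with values in \(\hat\delta\)-schemes.
\end{thm}

\begin{proof}
The base change \(X\) of \(Y\) has the same topological space as \(Y\). For an affine open \(U\subset Y\), the ring \(\cO_Y(U)\otimes_\ku\Z=\cO_X(U)\) is discrete. So we can define a \(\cD\)-valued presheaf on the basis of affine opens by
\[\cO^{\hat\delta}_X(U)=\Phi\big(\cO_Y(U)\big).\]

By quasi-compactness, it suffices to check the sheaf condition for a finite affine cover \(U=U_1\cup\dots\cup U_n\). The intersections \(U_J=\bigcap_{j\in J}U_j\), for \(\emptyset\neq J\subset\{1,\dots,n\}\), are affine. The augmented \v Cech complex of \(\cO_X\) is exact, which means that \(\cO_X(U)\simeq\lim_J\cO_X(U_J)\) as spectra. By Lemma \ref{lem_formal} (2) this is also a limit in \(\cD\), which is the sheaf condition. Hence \(\cO_X^{\hat\delta}\) extends uniquely to a \(\cD\)-valued sheaf on \(X\).

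Let \(U\) be affine and \(R=\cO^{\hat\delta}_X(U)\). The restriction \(R\to\cO_X^{\hat\delta}(D(f))\) is a \(\hat\delta\)-map that refines the localization at \(f\). By Lemma \ref{lem_formal} (3), the sheaf \(\cO_X^{\hat\delta}|_U\) agrees with that of the affine \(\hat\delta\)-scheme of \(R\) on distinguished opens, and hence everywhere. So \((X,\cO_X^{\hat\delta})\) is a \(\hat\delta\)-scheme. Its underlying presheaf of animated rings has a natural map to \(\cO_X\), which is an equivalence on affine opens. Locally these form a basis closed under finite intersections, so the map is a sheafification. Thus the underlying derived scheme is \(X\).

Let \(g:Y'\to Y\) be a morphism of Moore \(\ku\)-schemes. Apply \(\Phi\) to the maps \(\cO_Y(U)\to\cO_{Y'}(U')\), for affine opens \(U\) and \(U'\) with \(g(U')\subset U\). The resulting maps are compatible with restriction. They glue to a map \(\cO_X^{\hat\delta}\to g_*\cO_{X'}^{\hat\delta}\) that refines the base change of \(g\). It depends only on the homotopy class of \(g\), and the assignment respects identities and composition, since all of this can be checked on affine opens. There are no higher coherences to provide, because discrete schemes form an ordinary category, and so do \(\hat\delta\)-schemes with \(\cD\)-valued structure sheaf.
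\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_main}]
Base change along \(\Sph\to\Z\) is the composite of the base changes along \(\Sph\to\ku\) and \(\ku\to\Z\). The first of these sends the spectral schemes in question to Moore \(\ku\)-schemes, and Theorem \ref{thm_schemes} applies to the second.
\end{proof}

\subsection{Identifying the structure}

The proof is complete at this point. We add two comments that are useful when applying the obstruction.

\begin{ex}[Monoid rings]
Let \(M\) be a commutative monoid, and lift \(\Z[M]\) to \(\Sph[M]=\Sigma^\infty_+M\). For \(m\in M\), the class \(P([m])\) is induced by a map of spaces \(BC_p\to M\), which is constant because \(M\) is discrete. Thus \(\psi([m])=[m]^p\) and \(\delta([m])=0\). This is the structure used in \cite{Sza} for the standard lifts of affine and projective spaces.
\end{ex}

\begin{rem}
Let \(R\) be a ring with a lift to \(\Sph\). If \(R\) has no \(p\)-torsion, then our \(\delta_p\)-structure on \(\comp R\) is determined by \(\psi\). By the height one case of \cite{Lot}, it is then the one given by the Tate-valued Frobenius. We do not compare the two constructions in the presence of torsion, as Theorem \ref{thm_main} does not require it.
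\end{rem}

\appendix

\section{\(\E_\infty\)-maps vs.\@ animated maps} \label{app}

We prove the lemma used in Proposition \ref{prop_even}. Versions for \(\Z\)-linear maps appear in \cite[Lemma 2.39]{CNY} and in \cite[Appendix B]{Sza}, where the ideas are attributed to Nikolaus. Like the first of these, we compare free algebras. In our range one connectivity estimate is enough.

\begin{alem} \label{lem_ff}
Let \(R\) and \(S\) be animated rings, with \(S\) being \(1\)-truncated. Then
\[\Map_{\Ring^\an}(R,S)\to\Map_{\CAlg}(R,S)\]
is an equivalence.
\end{alem}

\begin{proof}
Both sides take sifted colimits in \(R\) to limits, so we may assume that \(R=\Z[x_1,\dots,x_n]\). Let \(Q\) be the free \(\E_\infty\)-ring on \(n\) generators of degree zero, so that \(R=\pi_0Q\). The composite
\[\Map_{\Ring^\an}(R,S)\to\Map_\CAlg(R,S)\to\Map_\CAlg(Q,S)\simeq(\Omega^\infty S)^n\]
is an equivalence. It is therefore enough to show that the second map is a monomorphism, that is, that its diagonal is an equivalence.

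This diagonal is induced by the multiplication \(\mu:R\otimes_QR\to R\). Since the unit \(R\to R\otimes_QR\) is a section of \(\mu\), the fiber of \(\mu\) is \(R\otimes_Q\mathrm{cofib}(Q\to R)\), which is \(2\)-connective. So \(\tau_{\leq1}\mu\) is an equivalence, and \(\mu\) induces an equivalence on maps into \(S\).
\end{proof}

\end{document}
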